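\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
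\newcommand{\R}{\mathcal R}
\newcommand{\Rs}{\mathcal R^{\mathrm{sim}}}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}

\title{The $L^2$-Cheeger--M\"uller theorem for arbitrary flat bundles\\ on compact manifolds-with-boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the quotient of analytic and Morse--Smale $L^2$-torsion on a compact manifold-with-boundary, with no assumption on the dimension, the smooth metrics, unimodularity or determinant class. The formula holds for every flat bundle of finite-dimensional Hilbert modules over a finite von Neumann algebra. It follows from a locality theorem, which also shows that the $L^2$-quotient equals the ordinary one on manifolds with corners and for bounded measurable Riemannian metrics.
\end{abstract}

\section{Introduction and statement of the main results}

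Ray and Singer \cite{RS} conjectured that the analytic torsion of a flat unitary bundle $E\downarrow M$ over a closed manifold is its Reidemeister torsion. Cheeger \cite{Ch} and M\"uller \cite{Mu1} proved this, and M\"uller \cite{Mu2} went on to treat unimodular bundles. For a general flat bundle the two torsions differ, and Bismut and Zhang \cite{BZ} expressed the logarithm of their quotient, the \emph{relative torsion}, as an integral over $M$.

The $L^2$-theory on closed manifolds is equally complete. Burghelea, Friedlander, Kappeler and McDonald \cite{BFKM} proved the equality for unitary bundles of Hilbert modules of determinant class. Carey, Mathai and Mishchenko \cite{CMM} saw that the relative torsion makes sense even when the two torsions separately do not; see also \cite{BCFM}. The Bismut--Zhang formula was then extended to flat bundles of Hilbert modules in \cite{BFK2}, and by another method to covering spaces in \cite{Zh}.

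Suppose now that $M$ has a boundary. For bundles of finite rank, L\"uck \cite{Lu1} and Vishik \cite{Vi} treated the unitary case with a product metric near $\partial M$, and Br\"uning and Ma \cite{BM1,BM2} the general case. In the $L^2$-setting, the unitary product case is due to Burghelea, Friedlander and Kappeler \cite{BFK1}, and the dependence on the metrics was found by Ma and Zhang \cite{MZ}. The closest result to ours is that of Wa{\ss}ermann \cite[Theorem 1.1]{Wa}. He computes the relative $L^2$-torsion of the universal cover, twisted by a flat bundle $E$ with Hermitian metric $h$, under four assumptions: $\dim M$ is odd, both metrics are products near $\partial M$, the restriction $h|_{\partial M}$ is unimodular, and $E$ and $E|_{\partial M}$ are of determinant class. He remarks that the last one can be dropped and that mixed boundary conditions can be allowed, and he reports an unpublished second proof of his theorem by G.~Su. The third assumption restricts the holonomy of $E$, so no change of metrics can remove it.

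We remove all four assumptions and allow the general coefficients of \cite{BFK2}. Let $M$ be a compact smooth $n$-manifold with a smooth Riemannian metric $g$. Let $\E\downarrow M$ be a flat bundle of Hilbert modules of finite von Neumann dimension $\rk\E$, with a smooth Hermitian metric $h$. Let $X$ be a Morse--Smale gradient field transverse to $\partial M$. It points inwards along a part $\partial_-M$, where we impose relative boundary conditions, and outwards along the rest $\partial_+M$, where we impose absolute ones. We call $\D=(\E\downarrow M,g,h,X)$ a \emph{Morse--Smale system}. Its relative torsion $\R(\D)$ is always defined, and equals $\log(T^{RS}_{(2)}/T^{MS}_{(2)})$ in the determinant class case.

The formula involves the $1$-form $\theta(h)=\Tr(h^{-1}\nabla h)$, the Mathai--Quillen form $\Psi(TM,g)$, and the Br\"uning--Ma density $B(g)$ on $\partial M$, which vanishes if $g$ is a product near $\partial M$. We write $X_g$ for the field $X$, bent in a thin collar so that it meets $\partial M$ orthogonally.

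\begin{theorem}[Theorem \ref{MAIN}]
For every Morse--Smale system $\D=(\E\downarrow M,g,h,X)$,
\begin{align*}
\R(\D)={}&\rk\E\cdot\Big(-\frac{\log2}{4}\chi(\partial M)+\frac12\int_{\partial_+M}B(g)+\frac{(-1)^{n+1}}2\int_{\partial_-M}B(g)\Big)\\
&-\frac12\int_M\theta(h)\wedge X_g^*\Psi(TM,g).
\end{align*}
\end{theorem}

In particular, the relative $L^2$-torsion of any normal covering equals the ordinary relative torsion of the base, in analogy with Atiyah's $L^2$-index theorem. Our second result says that this equality needs no smoothness. For a rough metric the heat trace need not have an asymptotic expansion. We therefore use the relative torsion $\Rs_t$ of a triangulation, with the heat integrals cut off at time $t>0$.

\begin{theorem}[Theorem \ref{ROUGH}]
Let $M$ be a compact triangulated PL manifold, for instance a manifold with corners, with a bounded measurable Riemannian metric. Impose relative boundary conditions on a subcomplex $N\subseteq\partial M$ that is a submanifold of codimension zero in $\partial M$, and absolute ones elsewhere. Let $E$ be a flat vector bundle with a continuous Hermitian metric, and let $\F$ be a flat bundle of Hilbert modules with a parallel metric. Then
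\[
\lim_{t\to0}\big(\Rs_t(E\otimes\F)-\rk\F\cdot\Rs_t(E)\big)=0 .
\]
\end{theorem}

We do not use the Witten deformation. We connect the de Rham complex to the simplicial complex through Weil's \v Cech--de Rham complex \cite{We}, by two explicit isomorphisms. Each is built from local operators, so a variation formula of Ray--Singer type shows that its effect on torsion is local. This proves the second theorem. It also shows that attaching a handle on which $h$ is parallel changes the relative torsion exactly as it does for the trivial bundle, and the first theorem follows by induction over the handles.

Comparing torsions through local modifications of the manifold is an idea of \cite{Ch,Mu1}, and locality is also the principle behind \cite{BFKM,BFK1,BFK2,Wa}. From the known comparison theorems we use two facts about bundles of finite rank, both taken from Br\"uning and Ma and stated in Theorem \ref{BM}.

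Section 2 defines the torsion of a homotopy equivalence and proves the variation formula. Section 3 introduces the relative torsion. Section 4 states the main results and deduces two corollaries. Section 5 proves the locality theorem and Theorem \ref{ROUGH}. Section 6 extends the anomaly formula to Hilbert modules, and Section 7 proves Theorem \ref{MAIN}.

\section{Torsion of Hilbert $\A$-cochain complexes}

Fix a von Neumann algebra $\A$ with a faithful normal tracial state. The main examples are $\C$ and group von Neumann algebras $\mathcal N(\Gamma)$. A \emph{Hilbert module} is a closed submodule of $L^2(\A)\hat\otimes\ell^2$, and all operators are $\A$-linear. We write $\Tr$ for the von Neumann trace, $\Str$ for the supertrace on a graded module, $\dim H=\Tr 1_H$ and $\|u\|_p=(\Tr|u|^p)^{1/p}$. A bounded invertible operator between modules of finite dimension has the Fuglede--Kadison determinant $\det u=\exp\Tr\log|u|$. It is multiplicative, and equals $1$ on unipotent triangular matrices.

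A \emph{complex} is a Hilbert module $C=\bigoplus_kC^k$, with finitely many degrees, and a closed densely defined operator $d$ of degree one with $\im d\subseteq\ker d$. The operators $D=d+d^*$ and $\Delta=D^2$ are self-adjoint, and $\ker\Delta_k$ is the reduced cohomology $H^k_{(2)}(C)$; see \cite{BL}. Morphisms and chain homotopies are required to be bounded and to preserve the domains of the differentials. The Laplacian of a contractible complex is invertible.

A complex is \emph{of finite type} if $\dim C<\infty$ and $d$ is bounded. It is \emph{summable} if $\Tr(1+\Delta)^{-q}<\infty$ for some integer $q$. Summability is preserved by bounded perturbations of $D$. For a summable complex put
\[
\Theta_C(t)=\sum_k(-1)^{k+1}k\,\Tr e^{-t\Delta_k}.
\]

\begin{dfn}
For a homotopy equivalence $f\colon C\to C'$ of summable complexes and $t>0$, let
\begin{equation}\label{defR}
R_t(f)=\lim_{T\to\infty}\frac12\int_t^T\big(\Theta_C(r)-\Theta_{C'}(r)\big)\frac{dr}r-\sum_k(-1)^k\log\det H^k_{(2)}(f).
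\end{equation}
If a function has the form $\sum_{j=1}^mc_jt^{-j/2}+c_0(\log t+\gamma)+c+o(1)$ as $t\to0$, where $\gamma$ is Euler's constant, we call $c$ its \emph{finite part} $\FP$. We put $R(f)=\FP R_t(f)$ when this exists.
\end{dfn}

We shall see that the limit in \eqref{defR} always exists. Clearly $R_t$ is additive under composition and orthogonal sums, and depends on $f$ only through the induced map in cohomology.

\begin{proposition}[Variation formula]\label{VAR}
Let $C$ be summable, and let $u_s$, $0\le s\le1$, be a norm-$C^1$ path of bounded invertible operators of degree zero with $u_0=1$. Put $C_s=(C,u_sdu_s^{-1})$ and $a_s=\dot u_su_s^{-1}$. Then the $C_s$ are summable, uniformly in $s$. For $u_1\colon C_0\to C_1$ the limit in \eqref{defR} exists, and
\begin{equation}\label{var}
R_t(u_1)=-\int_0^1\re\Str\big(a_se^{-t\Delta_s}\big)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
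The Betti numbers of $C_s$ are constant. By the variational principle for spectral density functions \cite{GS}, the dimension of the spectral subspace of $|d_s|$ for $(0,\lambda]$ is at most that of $|d|$ for $(0,\|u_s\|\|u_s^{-1}\|\lambda]$. Hence $\Tr(1+\Delta_s)^{-q}$ is bounded in $s$.

We drop the index $s$. The graph of $d_s$ is the image of a fixed closed subspace under $u_s\oplus u_s$. The orthogonal projection $P$ onto it is therefore $C^1$ in norm, and $\dot P=(1-P)(a\oplus a)P+\text{adjoint}$. The first column of $P$ consists of $x=(1+d^*d)^{-1}$ and $b=d(1+d^*d)^{-1}$. Thus
\[
\dot x=(1-x)ax-b^*ab+\text{adjoint}.
\]
The operator $y=x(1-x)$ is bounded in $\|\cdot\|_q$ and norm-continuous in $s$, hence continuous in $\|\cdot\|_{q+1}$. Let $F(x)=y^{q+2}p(x)$ with $p$ a polynomial. Telescoping the difference quotient and using H\"older's inequality shows that $F(x)$ is $C^1$ in trace norm, with $\frac d{ds}\Tr F(x)=\Tr(F'(x)\dot x)$.

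Put $\varphi(\lambda)=F((1+\lambda)^{-1})$ and $\psi(\lambda)=\lambda\varphi'(\lambda)$, and give both functions the value $0$ at $\lambda=0$. We have $yF'(x)=-\psi(d^*d)$ and, by polar decomposition, $bF'(x)b^*=-\psi(dd^*)$. Taking the alternating sum over the degrees gives
\begin{equation}\label{varphi}
\Str\varphi(d_s^*d_s)\Big|_{s=0}^{s=1}=-2\int_0^1\re\Str\big(a_s\psi(\Delta_s)\big)\,ds .
\end{equation}
Approximation by polynomials $p$ in $C^1[0,1]$ extends this to all real $\varphi\in C^1_c(0,\infty)$. It then holds whenever $\varphi$ and $\psi$ are $O((1+\lambda)^{-q})$ on $(0,\infty)$. To see this, multiply $\varphi$ by $\eta(j^{-1}\log\lambda)$, with $\eta$ a bump function equal to $1$ near $0$, and use dominated convergence as $j\to\infty$.

Take $\varphi(\lambda)=\frac12\int_t^Te^{-r\lambda}\,dr/r$, so that $2\psi(\lambda)=e^{-T\lambda}-e^{-t\lambda}$. Since $\Str\varphi(d^*d)=\sum_k(-1)^{k+1}k\Tr\varphi(\Delta_k)$, equation \eqref{varphi} becomes
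\[
\frac12\int_t^T(\Theta_{C_0}-\Theta_{C_1})\frac{dr}r=\int_0^1\re\Str\big(a_s(e^{-T\Delta_s}-e^{-t\Delta_s})\big)\,ds .
\]
As $T\to\infty$, the operator $e^{-T\Delta_s}$ tends boundedly in trace norm to the projection $\Pi_s$ onto $\ker\Delta_s$.

It remains to compute the determinant of $w_s=H_{(2)}(u_s)$. For $v$ harmonic at $s=0$ we have $w_sv=u_s(v+z_s)$, where $z_s\in\overline{\im d}$ is $C^1$ in $s$. As $u_s\dot z_s$ is orthogonal to $\ker\Delta_s$, we get $\frac d{ds}(w^*w)=w^*(a+a^*)w$. So $\frac d{ds}\sum_k(-1)^k\log\det w_s^k=\re\Str(a_s\Pi_s)$, and \eqref{var} follows.
\end{proof}

Every isomorphism $u$ of complexes is, up to a unitary isomorphism, the endpoint of the path
\begin{equation}\label{path}
u_s=(1-s+s\,u^*u)^{1/2}.
\end{equation}
So isomorphisms preserve summability, and $R_t(u)$ exists. For a morphism $f\colon C\to C'$, let $\cone(f)^k=C^{k+1}\oplus C'^k$, with differential $(x,y)\mapsto(-dx,fx+d'y)$.

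\begin{lemma}\label{CONE}
The limit in \eqref{defR} exists for every homotopy equivalence $f$ of summable complexes. For complexes of finite type, $R(f)$ exists and has the following properties.
\begin{enumerate}
\item If $f$ is an isomorphism, then $R(f)=-\sum_k(-1)^k\log\det f^k=\lim_{t\to0}R_t(f)$.
\item $R(f)=-R(\cone(f)\to0)$.
\item If $f$ induces homotopy equivalences $f_0$ between closed subcomplexes and $\bar f$ between their quotients, then $R(f)=R(f_0)+R(\bar f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a differential $\left(\begin{smallmatrix}d_1&b\\0&d_2\end{smallmatrix}\right)$ on $C_1\oplus C_2$, with $b$ bounded and preserving domains. If $C_2$ has a contraction $K$, then $\left(\begin{smallmatrix}1&bK\\0&1\end{smallmatrix}\right)$ is an isomorphism from the direct sum complex to this one.

The mapping cylinder of $f$ has the differential $(x_0,x,y)\mapsto(dx_0-x,-dx,fx+d'y)$. It contains $C$, with the contractible quotient $\cone(f)$, so it is isomorphic to $C\oplus\cone(f)$. Replacing $(x_0,y)$ by $(x_0,y+fx_0)$ identifies it with $\cone(-\id_C)\oplus C'$. The composite isomorphism $u$ induces the same map in cohomology as $f$. Hence $R_t(f)$ exists, and
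\[
R_t(u)=R_t(f)+R_t(\cone(f)\to0)-R_t(\cone(-\id_C)\to0).
\]
The Laplacian of $\cone(\pm\id_C)$ is $(\Delta+1)\oplus(\Delta+1)$. So
\begin{equation}\label{coneid}
\Theta_{\cone(\pm\id_C)}(t)=-\chi(C)e^{-t},\qquad\text{where }\chi(C)=\Str e^{-t\Delta}\text{ is independent of }t,
\end{equation}
and $R(\cone(\pm\id_C)\to0)=0$.

For complexes of finite type, $\Theta_C$ is smooth at $0$, so $R(f)$ exists. Letting $t\to0$ in \eqref{var} gives (1). The isomorphism $u$ is a product of unipotent triangular matrices, which gives (2). For (3), split the extension $\cone(f_0)\to\cone(f)\to\cone(\bar f)$ as above and use (1) and (2).
\end{proof}

\section{Relative torsion}

A \emph{flat Hilbert bundle} $\E$ has as its fibre a Hilbert module $H$ of finite dimension $\rk\E$, and locally constant transition functions with values in the invertible elements of $\B=\End_\A(H)$. A Hermitian metric $h$ is given in flat trivializations by a norm-continuous function with positive invertible values in $\B$. It is \emph{parallel} where this function is locally constant. We write $\E_0$ for the trivial bundle with fibre $H$ and constant metric.

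A normal covering $\widehat M\to M$ with group $\Gamma$ gives the bundle $\F_\Gamma=\widehat M\times_\Gamma\ell^2\Gamma$ over $\A=\mathcal N(\Gamma)$. It has rank one and a parallel metric. The $L^2$-invariants of the covering, twisted by a flat vector bundle $E$, are the invariants of $\E=E\otimes\F_\Gamma$.

\begin{dfn}
A \emph{system} $(M,N,\E,g,h)$ consists of
\begin{itemize}
\item a compact PL $n$-manifold $M$ with a PL triangulation,
\item a subcomplex $N\subseteq\partial M$ that is empty or a compact PL $(n-1)$-manifold,
\item a measurable Riemannian metric $g$, bounded above and below by positive multiples of the piecewise Euclidean metric, and
\item a flat Hilbert bundle $\E\downarrow M$ with a Hermitian metric $h$.
\end{itemize}
\end{dfn}

\subsection{The de Rham complex}

For $U\subseteq M$ open, let $\Omega(U)$ be the Hilbert module of square-integrable $\E$-valued forms on $U$. Attach an exterior collar to $M$ along the interior of $N$. A form lies in $\dom d$ if its extension by zero to the collar over $U\cap\operatorname{int}N$ has a square-integrable weak exterior derivative. No condition is imposed on the rest of the boundary of $U$.

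This defines a complex. The definition is invariant under bi-Lipschitz homeomorphisms, because weak exterior derivatives are \cite{Te}. Restriction and multiplication by Lipschitz functions preserve the domains. For smooth data, with $N$ a union of boundary components, $\Omega=\Omega(M)$ is the usual de Rham complex with relative conditions on $N$ and absolute conditions elsewhere \cite{BL}.

\begin{lemma}\label{STAR}
Let $U_\sigma$ be the open star of a simplex $\sigma$. The complex $\Omega(U_\sigma)$ is summable and its differential has closed range. It is acyclic if $\sigma\subseteq N$. Otherwise its cohomology consists of the flat sections, in degree zero.
\end{lemma}

\begin{proof}
The closed star is a PL ball. If $\sigma\subseteq N$, the closed star in $N$ is a PL $(n-1)$-ball in its boundary; otherwise $U_\sigma$ misses $N$. The assertions are invariant under isomorphism. So we may replace the star by a Euclidean cube, with relative conditions on one face or on none, and $\E$ by $\E_0$.

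By dilation, translation and mollification, the smooth forms that vanish near the distinguished face are a core for $d$. The complex is thus the tensor product of $H$ and $n$ de Rham complexes of intervals. These are diagonalized by sines and cosines, and the assertions can be read off.
\end{proof}

Apply the lemma to subdivisions. It shows that the forms lying locally in $\dom d$ are a fine resolution of the sheaf of flat sections vanishing on $N$. The unreduced cohomology $\ker d/\im d$ of $\Omega$ is therefore canonically isomorphic to $H^*(M,N;\E)$.

\subsection{The simplicial and Morse--Smale complexes}

The simplicial cochain complex $C^*(M,N;\E)$ is the orthogonal sum of the fibres of $\E$ over the barycentres of the simplices not contained in $N$. It is of finite type. The following version of de Rham's theorem is proved in Section \ref{seccech}.

\begin{proposition}\label{DERHAM}
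For every system, $\Omega$ is summable. There is a homotopy equivalence $I\colon\Omega\to C^*(M,N;\E)$ that induces the identity of $H^*(M,N;\E)$, up to a sign in each degree.
\end{proposition}

\begin{dfn}
A \emph{Morse--Smale system} $\D=(\E\downarrow M,g,h,X)$ consists of a compact smooth manifold $M$, a flat Hilbert bundle $\E$, smooth metrics $g$ and $h$, and the gradient $X$ of a Morse function for some auxiliary metric. We require that $X$ is transverse to $\partial M$, that its stable and unstable manifolds meet transversally, and that near a zero $p$ of index $k=\ind p$ it has the form $X=(-x,y)$ in coordinates $(x,y)\in\mathbb R^k\times\mathbb R^{n-k}$.
\end{dfn}

A smooth triangulation turns $\D$ into a system, with $N=\partial_-M$ the part of the boundary where $X$ points inwards. The type II systems of \cite{Wa} are Morse--Smale systems with $\partial_-M=\emptyset$. By \cite[Theorem B]{Sm}, there is a smooth function $f$ with $Xf>0$ away from the zeros, with $f=-\frac12$ on $\partial_-M$ and $f=n+\frac12$ on $\partial_+M$, and with
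\begin{equation}\label{selfind}
f=\ind p-\tfrac12|x|^2+\tfrac12|y|^2\qquad\text{near each zero }p .
\end{equation}

An \emph{$X$-domain} is a compact submanifold $A\subseteq M$ of codimension zero whose boundary consists of $\partial_-M$ and a hypersurface along which $X$ points outwards. If two $X$-domains contain the same zeros, the same trajectories cross their outer boundaries. Sliding along these gives a diffeomorphism between the two domains. It is the identity near the zeros and near $\partial_-M$, and takes $X$ to a positive multiple of $X$.

Filter $M$ by $M^{-1}=N$ and by $X$-domains $M^k$ containing exactly the zeros of index at most $k$, for instance $M^k=\{f\le k+\frac12\}$. Assume $M$ connected, put $\pi=\pi_1(M)$, and denote preimages in the universal cover by a tilde. The groups $H_k(\widetilde M^k,\widetilde M^{k-1})$ form a free $\mathbb Z\pi$-chain complex, with one generator $[p]$ for each zero, given by its descending disc. Applying $\operatorname{Hom}_\pi(\,\cdot\,,H)$ gives the \emph{Morse--Smale complex}
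\[
C^k_{MS}=\bigoplus_{\ind p=k}(\E_p,h_p).
\]
The filtration identifies its cohomology with $H^*(M,N;\E)$. By the previous paragraph, none of this depends on the choice of the $M^k$.

We need the usual comparison with a triangulation in which the $M^k$ are subcomplexes; compare \cite[\S9]{Mi}. Define a chain map $j$ into the simplicial chains of $(\widetilde M,\widetilde N)$ by induction on the degree. Given $p$ of index $k$, choose any relative cycle $z_p$ of $(\widetilde M^k,\widetilde M^{k-1})$ representing $[p]$. The cycle $\partial z_p-j\partial[p]$ is zero in $H_{k-1}(\widetilde M^{k-1},\widetilde M^{k-2})$. Since $H_{k-1}(\widetilde M^{k-2},\widetilde N)=0$, it bounds a chain $c_p$ of $(\widetilde M^{k-1},\widetilde N)$. Put $j[p]=z_p-c_p$.

The map $j$ is filtered and induces the identity on each $H_k(\widetilde M^k,\widetilde M^{k-1})$. So it is a $\mathbb Z\pi$-chain homotopy equivalence, and $j^*\colon C^*(M,N;\E)\to C^*_{MS}$ is a homotopy equivalence inducing the identity of $H^*(M,N;\E)$.

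\subsection{The relative torsion $\R(\D)$}

\begin{dfn}
For a system we put $\Rs_t=R_t(I)$. For a Morse--Smale system we put
\begin{equation}\label{defRD}
\R(\D)=R(j^*I)=\FP\Rs_t+R(j^*).
\end{equation}
\end{dfn}

The finite part exists by Proposition \ref{HEAT}. The number $\R(\D)$ does not depend on the triangulation, since the map induced by $j^*I$ in cohomology does not.

Suppose that the complexes are of determinant class. The harmonic parts cancel in \eqref{defR}, and the two remaining integrals converge separately at infinity \cite[Lemma 3.139]{Lu2}. Because $1/\Gamma(s)=s+\gamma s^2+O(s^3)$, taking $\FP$ is zeta regularization. The two finite parts are therefore $\log T^{An}_{(2)}$ and $\log T^{MS}_{(2)}$, in the convention $\log T=\frac12\sum_k(-1)^kk\log\det'\Delta_k$ of \cite{BZ,Wa}. On harmonic forms, the canonical isomorphism is given by integration over the descending manifolds \cite[Appendix]{BZ}. So the last sum in \eqref{defR} is the logarithm of the metric torsion $T^{Met}_{(2)}$, and
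\[
\R(\D)=\log\frac{T^{An}_{(2)}}{T^{Met}_{(2)}\,T^{MS}_{(2)}}=\log\frac{T^{RS}_{(2)}}{T^{MS}_{(2)}} .
\]
In general, split $\Omega=\Omega_{Sm}\oplus\Omega_{La}$ according to whether the spectrum of $\Delta$ is below $1$ or not. Lemma \ref{CONE} gives $\R(\D)=\log T(\Omega_{La})-\log T(\cone(\Omega_{Sm}\to C_{MS}))$. This use of the mapping cone is how \cite{CMM,BFK2} dispense with determinant class.

\section{Statement of the main results}

Let $\D$ be a Morse--Smale system. In a flat trivialization, $\theta(h)=\Tr(h^{-1}\nabla h)$ equals $d\log\det h$. So it is closed, and
\begin{equation}\label{theta}
\theta(h_1)-\theta(h_0)=d\log\det(h_0^{-1}h_1).
\end{equation}
Let $e(TM,g)$ be the Euler form, and let $\Psi=\Psi(TM,g)$ be the Mathai--Quillen $(n-1)$-form on $TM\setminus M$ \cite[Chapter III]{BZ}. It is natural for Euclidean vector bundles with connection and invariant under positive scaling, and $d\Psi$ is the pullback of $e(TM,g)$. The form $X^*\Psi$ is integrable, and $dX^*\Psi=e(TM,g)-\sum_p(-1)^{\ind p}\delta_p$ as currents in the interior of $M$.

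Let $\nu$ be the unit normal field along $\partial M$ that points to the same side as $X$, extended along the normal geodesics. Put $X_g=(1-\eta)X+\eta\nu$. Here $\eta$ is a cutoff function of the distance to $\partial M$, equal to $1$ on $\partial M$ and supported where $g(X,\nu)>0$. The integral $\int_M\theta(h)\wedge X_g^*\Psi$ does not depend on $\eta$, and does not change if $X$ is multiplied by a positive function. This is Stokes' theorem for the linear homotopy, since $\theta(h)\wedge e(TM,g)=0$.

For $u\in C^\infty(M)$ put
\[
\mu_g(u)=\int_Mu\,e(TM,g)-\int_{\partial M}u\,\nu^*\Psi .
\]
This is the Gauss--Bonnet--Chern measure of $(M,\partial_-M)$. Its boundary density is Chern's form, and $\mu_g(1)=\chi(M,\partial_-M)$. Stokes' theorem gives
\begin{equation}\label{stokes}
\int_Mdu\wedge X_g^*\Psi=\sum_p(-1)^{\ind p}u(p)-\mu_g(u).
\end{equation}
Finally, let $B(g)$ be the density on $\partial M$ denoted $B(\nabla^{TM})$ in \cite{BM1,BM2}, and put
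\[
\beta(M,g)=-\frac{\log2}4\chi(\partial M)+\frac12\int_{\partial_+M}B(g)+\frac{(-1)^{n+1}}2\int_{\partial_-M}B(g).
\]
We use the following special cases of the theorems of Br\"uning and Ma.

\begin{theorem}[{\cite[Theorem 0.1]{BM1}, \cite[Theorems 0.1 and 3.4]{BM2}}]\label{BM}
Let $\A=\C$.
\begin{enumerate}
\item For smooth Hermitian metrics $h_0,h_1$ on a flat vector bundle, the logarithm of the quotient of the Ray--Singer metrics is
\[
R\big(\id\colon\Omega_{g,h_1}\to\Omega_{g,h_0}\big)=\tfrac12\,\mu_g\big(\log\det(h_0^{-1}h_1)\big).
\]
\item For the trivial line bundle with its constant metric, $\R(\D)=\beta(M,g)$.
\end{enumerate}
\end{theorem}

The Morse functions of \cite{BM2} behave differently at the boundary from ours. This does not matter in (2), because for trivial coefficients the Milnor metric is determined by the integral cohomology.

\begin{theorem}\label{MAIN}
For every Morse--Smale system $\D=(\E\downarrow M,g,h,X)$,
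\begin{equation}\label{main}
\R(\D)=\rk\E\cdot\beta(M,g)-\frac12\int_M\theta(h)\wedge X_g^*\Psi(TM,g).
\end{equation}
\end{theorem}

Under the hypotheses of \cite[Theorem 1.1]{Wa}, $B(g)=0$ and $\theta(h)$ vanishes near $\partial M$. One may then replace $X_g$ by $X$, and \eqref{main} becomes that theorem.

\begin{theorem}\label{ROUGH}
Let $(M,N,E,g,h)$ be a system in which $E$ is an ordinary flat vector bundle. Let $\F$ be a flat Hilbert bundle with a parallel metric, for instance $\F=\F_\Gamma$. Then
\[
\lim_{t\to0}\big(\Rs_t(E\otimes\F)-\rk\F\cdot\Rs_t(E)\big)=0 .
\]
\end{theorem}

\begin{remark}
By Lemma \ref{WAVE}, the heat traces of $E\otimes\F$ differ from $\rk\F$ times those of $E$ by $O(t^\infty)$. In the determinant class case, the quotient $T^{RS}_{(2)}(E\otimes\F)/T^{RS}(E)^{\rk\F}$ is therefore defined by zeta regularization, even if its two terms are not. Theorem \ref{ROUGH} says that it equals the corresponding quotient of simplicial torsions. We make no claim about the value of $\Rs_t(E)$ itself for a rough metric.
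\end{remark}

\begin{example}
The signs can be checked on $M=[0,L]$. Take the trivial line bundle with $h=e^u$ for an arbitrary smooth $u$, and $X(x)=x-p$ with $0<p<L$. Then $\Delta_1$ is conjugate to a Schr\"odinger operator with Dirichlet conditions that formally annihilates $e^{-u/2}$. The Gelfand--Yaglom formula gives $\det\Delta_1=2e^{-(u(0)+u(L))/2}\int_0^Le^u$. Also $T^{MS}=1$ and $(T^{Met})^2=e^{u(p)}/\int_0^Le^u$. Hence
\[
\R(\D)=-\frac{\log2}2+\frac{u(0)+u(L)}4-\frac{u(p)}2 .
\]
This agrees with \eqref{main}, because $X^*\Psi=-\frac12\operatorname{sign}(x-p)$.
\end{example}

The first corollary frees \cite[Theorem 1.2]{Wa} from its assumptions on the dimension and on $E|_{\partial M}$. The second is a gluing formula for non-unitary bundles. In both, $E$ is an ordinary flat vector bundle over a connected manifold $M$, and the coefficients are $E\otimes\F_\Gamma$ for the universal cover of $M$.

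\begin{corollary}
Let $\partial_-M=\emptyset$, and let $(M,E)$ be $L^2$-acyclic and of determinant class. If $\theta(h)=0$, then
\[
\log T^{An}_{(2)}(E\downarrow M,g,h)-\log T^{Top}_{(2)}(M,E)=\frac{\rk E}2\int_{\partial M}B(g).
\]
\end{corollary}

\begin{proof}
Acyclicity gives $\chi(M)=0$, and so $\chi(\partial M)=(1-(-1)^n)\chi(M)=0$. The topological torsion equals $T^{MS}_{(2)}$ by \cite[Theorem 3.4]{Wa}. Now apply Theorem \ref{MAIN}.
\end{proof}

\begin{corollary}
Let a closed hypersurface $Y$ in the interior divide $M$ into $M_1$ and $M_2$. Impose absolute conditions on $Y\subseteq\partial M_1$ and relative ones on $Y\subseteq\partial M_2$. If the three complexes are $L^2$-acyclic and of determinant class, then for all smooth $g$ and $h$
\[
\log\frac{T^{An}_{(2)}(M)}{T^{An}_{(2)}(M_1)\,T^{An}_{(2)}(M_2)}=\rk E\cdot\big(\beta(M,g)-\beta(M_1,g)-\beta(M_2,g)\big).
\]
If $g$ is a product near $Y$, the right side is $\frac12\log2\cdot\chi(Y)\rk E$.
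\end{corollary}

\begin{proof}
Choose $X$ equal near $Y$ to the geodesic normal field pointing into $M_2$. The integral in \eqref{main} is then additive. The three Morse--Smale complexes form a short exact sequence, so their logarithmic torsions are additive as well \cite[Theorem 3.35]{Lu2}.
\end{proof}

\section{The \v Cech--de Rham complex and locality}

\subsection{Two isomorphisms}\label{seccech}

Consider a system whose manifold $M$ is a subcomplex of a finite simplicial complex $\Sigma$. Fix a Lipschitz partition of unity $(\phi_i)$ on $\Sigma$, with $\phi_i$ compactly supported in the open star of the vertex $i$. Let
\[
W=\bigoplus_{p\ge0}W^p,\qquad W^p=\bigoplus_{\dim\sigma=p}\Omega(U_\sigma),
\]
be the module of alternating \v Cech cochains of the cover of $M$ by open stars. We grade it by the sum of $p$ and the form degree. Let $d$ act on $W^p$ as $(-1)^p$ times the exterior derivative. The \v Cech differential $\delta$ is bounded and anticommutes with $d$. By Lemma \ref{STAR}, each complex $(W,d+s\delta)$ is summable.

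Let $r\colon\Omega\to W^0$ be restriction, and define $\kappa_0\colon W^0\to\Omega$ and $\kappa\colon W^p\to W^{p-1}$ by
\[
\kappa_0\omega=\sum_i\phi_i\omega_i,\qquad(\kappa\omega)_{i_1\dots i_p}=\sum_i\phi_i\,\omega_{ii_1\dots i_p},
\]
with $\kappa=0$ on $W^0$. These operators are bounded and preserve the domains of $d$. As in \cite[\S8]{BT}, they satisfy
\[
\kappa_0r=1,\quad r\kappa_0+\kappa\delta=1\ \text{on }W^0,\quad\delta\kappa+\kappa\delta=1\ \text{on }W^p\ (p\ge1),\quad\kappa_0\kappa=0,\quad\kappa^2=0 .
\]
The operator $L=d\kappa+\kappa d$ preserves $\dom d$. Up to sign it is given by $\sum_id\phi_i\wedge\omega_{ii_1\dots i_p}$, so it is bounded. Let $Z$ be the kernel of $\delta$ in $\bigoplus_{p\ge1}W^p$. It is the image of the projection $\delta\kappa$, and is a complex with differential $d$. The next lemma refines the collating formula of \cite[\S9]{BT}.

\begin{lemma}\label{PHI}
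The map
\[
\Phi\colon\Omega\oplus\cone(\id_Z)\to(W,d+\delta),\qquad\Phi(\omega,z,z')=r\omega+\kappa z+(1+L)z',
\]
is an isomorphism of complexes. It commutes with multiplication by functions.
\end{lemma}

\begin{proof}
The map $\Phi_0(\omega,z,z')=r\omega+\kappa z+z'$ has the inverse $w\mapsto(\kappa_0w^0,\delta w,\delta\kappa w)$. We have $\Phi=(1+L\delta\kappa)\Phi_0$, and $L\delta\kappa$ is nilpotent because it lowers $p$. So $\Phi$ is invertible, and both $\Phi$ and $\Phi^{-1}$ preserve domains. For $z\in Z\cap\dom d$,
\[
(d+\delta)\kappa z=(1+L)z-\kappa dz .
\]
Applying $d+\delta$ to this identity, and then the identity itself to $dz$, gives $(d+\delta)(1+L)z=(1+L)dz$. Together with $(d+\delta)r=rd$, these equations say that $\Phi$ is a chain map.
\end{proof}

Let $\Pi$ be the harmonic projection of $(W,d)$. By Lemma \ref{STAR}, its image $\check C$ is the sum over $\sigma\not\subseteq N$ of the flat sections on $U_\sigma$. It has finite dimension and is preserved by $\delta$. Its orthogonal complement $Q=\bigoplus_\sigma Q_\sigma$ is a contractible complex for $d$. The operator $G=d^*\Delta^{-1}(1-\Pi)$ of $(W,d)$ is bounded and acts separately on each $\Omega(U_\sigma)$. It maps $W$ into $\dom d$, and satisfies $dG+Gd=1-\Pi$.

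\begin{lemma}\label{VS}
The operator $v_s=1+s\delta G$ is an isomorphism from $(W,d+s\delta\Pi)$ to $(W,d+s\delta)$. In particular, $v_1$ is an isomorphism from the orthogonal sum $(\check C,\delta)\oplus(Q,d)$ to $(W,d+\delta)$.
\end{lemma}

\begin{proof}
The operator $\delta G$ preserves $\dom d$ and is nilpotent, since it raises $p$. As $\delta^2=0$ and $G\delta\Pi=0$,
\[
(d+s\delta)v_s=d+s\delta(1-dG)=d+s\delta(\Pi+Gd)=v_s(d+s\delta\Pi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{DERHAM}]
By Lemma \ref{PHI}, $\Omega$ and $\cone(\id_Z)$ are summable, and hence so is $Z$. Evaluation at the barycentres is an isomorphism $\mathrm{ev}\colon\check C\to C^*(M,N;\E)$. Put $I=\mathrm{ev}\,\Pi v_1^{-1}r$. This is a homotopy equivalence, because $\cone(\id_Z)$ and $Q$ are contractible. Since $v_1$ restricts to the inclusion of $\check C$, the map induced in cohomology is the one given by $\Omega\to W\leftarrow\check C$. That is Weil's description of the canonical isomorphism, up to signs.
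\end{proof}

The construction also gives
\begin{equation}\label{five}
\Rs_t=R_t(\Phi)-R_t(v_1)-R_t(\cone(\id_Z)\to0)+R_t(Q\to0)+R_t(\mathrm{ev}).
\end{equation}
We shall show that each of the five terms is local as $t\to0$.

\subsection{Locality}

A \emph{complex over $\Sigma$} is a summable complex on which the bounded Borel functions on $\Sigma$ act, in degree zero, through a projection-valued measure. We require that each Lipschitz function $\eta$ preserves $\dom d$. We also require that $[d,\eta]$ is bounded, commutes with all functions, and vanishes on every open set where $\eta$ is constant. Examples are $\Omega$, $Z$, $\cone(\id_Z)$ and $(W,d+s\delta)$, and their conjugates by invertible operators of degree zero that commute with functions.

Two such complexes \emph{agree over} an open set $V$ if there is a unitary $J\colon1_VC\to1_VC'$ of degree zero with the following properties. It commutes with functions, it maps the elements of $\dom d$ with compact support in $V$ onto those of $\dom d'$, and it intertwines $d$ and $d'$ on them. We extend $J$ by zero. The next lemma uses the wave equation, in the manner of Cheeger, Gromov and Taylor \cite{CGT}.

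\begin{lemma}\label{WAVE}
Let $C$ and $C'$ agree over $V$, and let $S\subseteq V$ be compact. Then for every $m$ and $0<t\le1$,
\[
\big\|(e^{-t\Delta'}J-Je^{-t\Delta})1_S\big\|_1\le c_mt^m .
\]
Hence $\Str(ae^{-t\Delta})-\Str(JaJ^*e^{-t\Delta'})=O(t^\infty)$ for every bounded $a=1_Sa1_S$. The constants are uniform in families with uniform bounds for $\Tr(1+\Delta)^{-q}$, for $\|a\|$ and for the commutators with each Lipschitz function.
\end{lemma}

\begin{proof}
Let $\eta$ be real, Lipschitz and compactly supported in $V$. Then $d'J\eta-J\eta d=J[d,\eta]$ on $\dom d$. Take the adjoint of the same identity for $J^*$. It follows that $J\eta$ maps $\dom D$ to $\dom D'$, with
\[
D'J\eta-J\eta D=J[d,\eta]-[d',\eta]^*J=:E_\eta .
\]
The operator $E_\eta$ is bounded and vanishes where $\eta$ is locally constant. Duhamel's formula reads
\begin{equation}\label{duhamel}
e^{i\xi D'}J\eta-J\eta e^{i\xi D}=i\int_0^\xi e^{i(\xi-\zeta)D'}E_\eta\,e^{i\zeta D}\,d\zeta .
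\end{equation}
Put $\eta_0=1_S$. Choose Lipschitz functions $\eta_1,\eta_2,\dots$ with compact support in $V$, such that $\eta_{l+1}=1$ near the support of $\eta_l$. Then $E_{\eta_{l+1}}=E_{\eta_{l+1}}(1-\eta_l)$. Induction on $l$, using \eqref{duhamel} with $C'=C$, gives $\|(1-\eta_l)e^{i\xi D}1_S\|\le c_l|\xi|^l$. One more use of \eqref{duhamel} gives $\|(e^{i\xi D'}J-Je^{i\xi D})1_S\|\le c'_l|\xi|^l$ for all $l$.

Integrate this against $(4\pi t)^{-1/2}e^{-\xi^2/4t}$. The operator $Y$ in the statement then has $\|Y\|=O(t^\infty)$. Finally, $\Tr|\cdot|^{1/2}$ is subadditive \cite[Theorem 4.9]{FK}, so
\[
\|Y\|_1\le\|Y\|^{1/2}\Tr|Y|^{1/2}\le\|Y\|^{1/2}\big(\Tr e^{-t\Delta'/2}+\Tr e^{-t\Delta/2}\big).
\]
The last factor is $O(t^{-q})$.
\end{proof}

Two systems in $\Sigma$ are \emph{isomorphic over} an open set $V\subseteq\Sigma$ if their data $M$, $N$ and $g$ coincide in $V$ and their bundles are related there by a flat isometry.

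\begin{theorem}[Locality]\label{LOCAL}
Let $\D_1,\dots,\D_l$ and $\D'_1,\dots,\D'_l$ be systems whose manifolds are subcomplexes of $\Sigma$. Suppose that the closed star of each vertex has an open neighbourhood $V$ over which the $\D_i$ are isomorphic to the $\D'_i$, in an order that may depend on $V$. Then
\[
\lim_{t\to0}\sum_i\big(\Rs_t(\D_i)-\Rs_t(\D'_i)\big)=0 .
\]
\end{theorem}

\begin{proof}
For each family, take the orthogonal sum of the constructions of Section \ref{seccech}, all with the same partition of unity. Over each $V$, the isomorphisms give unitaries $J$ by which $\Omega$, $Z$ and $(W,d+s\delta)$ agree with their primed versions. They intertwine $\Phi$ and $\Phi'$. Each $U_\sigma$ has its closure in some $V$, and the corresponding $J$ is a unitary isomorphism of complexes $\Omega(U_\tau)\to\Omega'(U_\tau)$ for every $\tau\supseteq\sigma$. Partition $\Sigma$ into finitely many Borel sets $S_i$, each with closure in some $V$. We compare the terms of \eqref{five}.

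\emph{The term $R_t(\Phi)$.} Use the path \eqref{path} for $u=\Phi$. The operators $u_s$ and $a_s$ commute with functions and correspond to their primed versions under each $J$. So the conjugated complexes agree over each $V$. Apply Lemma \ref{WAVE} to each $1_{S_i}a_s$. By \eqref{var}, $R_t(\Phi)-R_t(\Phi')=O(t^\infty)$.

\emph{The term $R_t(v_1)$.} Apply Proposition \ref{VAR} to $(W,d+\delta\Pi)$ and the path $v_s$. By Lemma \ref{VS}, the conjugated differential is
\[
d+s\delta+(1-s)\,v_s\delta\Pi v_s^{-1}.
\]
The last summand is bounded in trace norm, since $\Tr\Pi<\infty$. For a bounded self-adjoint $F$ of trace class, Duhamel's formula gives $\|e^{i\xi(D+F)}-e^{i\xi D}\|_1\le|\xi|\,\|F\|_1$. Hence $\|e^{-t(D+F)^2}-e^{-tD^2}\|_1=O(t^{1/2})$. At the cost of $O(t^{1/2})$, we may therefore replace $\Delta_s$ in \eqref{var} by the Laplacian of $(W,d+s\delta)$.

Here $a_s=\delta G(1+s\delta G)^{-1}$. Write $a_s=\sum_\sigma a_sP_\sigma$, where $P_\sigma$ is the projection onto the summand $\Omega(U_\sigma)$. The operator $a_sP_\sigma$ is a finite sum of products of restriction maps and of the operators $G$ of the $\Omega(U_\tau)$ with $\tau\supseteq\sigma$. So it is supported on both sides in $\overline{U_\sigma}$, and corresponds to its primed version under $J$. Lemma \ref{WAVE} gives $R_t(v_1)-R_t(v_1')=O(t^{1/2})$.

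\emph{The other terms.} Lemma \ref{WAVE} with $a=1_{S_i}$ shows that the constant $\chi(Z)-\chi(Z')$ is $O(t^\infty)$, hence zero. By \eqref{coneid}, the third terms are equal. The fourth terms are equal because each $Q_\sigma$ is unitarily isomorphic to $Q'_\sigma$. The maps $\mathrm{ev}$ and $\mathrm{ev}'$ are block diagonal with unitarily equivalent blocks, so the fifth terms have the same limit by Lemma \ref{CONE}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ROUGH}]
Each closed star has a simply connected neighbourhood. Over it, $\F$ is flatly isometric to the trivial bundle $\F_0$. Apply Theorem \ref{LOCAL} to $E\otimes\F$ and $E\otimes\F_0$, and note that $\Rs_t(E\otimes\F_0)=\rk\F\cdot\Rs_t(E)$.
\end{proof}

\begin{corollary}[Excision]\label{EXC}
Let $(M_i,N_i,\E,g_i,h)$, $i=0,1$, be systems, where $M_0$ is a subcomplex of $M_1$ and carries the restriction of $(\E,h)$. Let $V\subseteq M_1$ be an open set over which $\E$ is flatly isometric to $\E_0$. Suppose that the triples $(M_i,N_i,g_i)$ coincide outside a compact set $S\subseteq V$, and that each closed vertex star lies in $V$ or misses $S$. Then
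\[
\Rs_t(M_1,\E)-\Rs_t(M_0,\E)=\Rs_t(M_1,\E_0)-\Rs_t(M_0,\E_0)+o(1).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{LOCAL} to the families $\{(M_1,\E),(M_0,\E_0)\}$ and $\{(M_1,\E_0),(M_0,\E)\}$. Over $V$, match the systems with the same manifold. Over $M_1\setminus S$, match those with the same bundle.
\end{proof}

\section{Asymptotic expansions and the Hermitian anomaly}

In this section all data are smooth and $N=\partial_-M$. We transfer Theorem \ref{BM}(1) from matrices to an arbitrary algebra $\B$. The point is that the heat coefficients are governed by universal noncommutative polynomials. For covering spaces, the resulting anomaly formula is contained in \cite{MZ}.

\begin{proposition}\label{HEAT}
Let $\E$ be a flat Hilbert bundle, and let $a$ be a smooth endomorphism of $\Lambda^*T^*M\otimes\E$. Then
\begin{equation}\label{expansion}
\Tr(ae^{-t\Delta})=\sum_{j=0}^nc_j\,t^{-j/2}+O(t^{1/2}),
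\end{equation}
uniformly and with continuous coefficients when $(a,h)$ varies in a compact smooth family. If $a$ is an endomorphism of $\E$, then
\begin{equation}\label{index}
\FP\Str(ae^{-t\Delta})=\mu_g(\Tr a).
\end{equation}
\end{proposition}

\begin{proof}
By a partition of unity and Lemma \ref{WAVE}, we may assume that $\E=M\times H$ and $h=e^{2Y}$, with $Y\in C^\infty(M,\B)$ self-adjoint. Conjugation by $e^Y$ makes the metric constant and does not change $\Tr a$. It turns $D$ into $D_0\otimes1+P$. Here $D_0$ is the operator of the trivial line bundle, and
\[
P=P(Y)=\omega\wedge{}+(\omega\wedge{})^*,\qquad\omega=e^Yd(e^{-Y}).
\]
Put $\mathcal S=C^\infty(M,\End(\Lambda^*T^*M\otimes\C))$, and let $\mathcal S_\B$ be the same space with coefficients in $\B$. Since $\mathcal S$ is nuclear, $\mathcal S_\B$ is the completed projective tensor product of $\mathcal S$ and $\B$. In the first two steps, $P$ is any self-adjoint element of $\mathcal S_\B$.

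\emph{Step 1: expansion in $P$.} Let $p=n+1$, so that $\|(D_0+i)^{-1}\|_p<\infty$. Integrating over the boundary of the strip $|\operatorname{Im}z|\le1$, we have
\[
e^{-tD^2}=(\sqrt tD+2i)^{-p}\,\frac1{2\pi i}\int(z+2i)^pe^{-z^2}(z-\sqrt tD)^{-1}\,dz .
\]
Each resolvent here has norm at most $1$, and $\|\cdot\|_p$-norm $O((1+|z|)t^{-1/2})$. Expand all of them around $P=0$ to order $p$, by the resolvent identity. A term with more than $p$ factors $\sqrt tP$ contributes $O(t^{1/2})$ to the trace, by H\"older's inequality. The other terms contain only resolvents of $D_0\otimes1$. So, uniformly for bounded $a$ and $P$,
\begin{equation}\label{dyson}
\Tr(ae^{-tD^2})=\sum_{k=0}^pT_{k,t}(a,P,\dots,P)+O(t^{1/2}).
\end{equation}
The $T_{k,t}$ are continuous $(k+1)$-linear forms on $\mathcal S_\B$, and
\begin{equation}\label{factor}
T_{k,t}(s_0\otimes b_0,\dots,s_k\otimes b_k)=T^0_{k,t}(s_0,\dots,s_k)\,\Tr(b_0\cdots b_k),
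\end{equation}
where the forms $T^0_{k,t}$ on $\mathcal S$ do not depend on $\B$.

\emph{Step 2: expansion in $t$.} Let $\B$ first be a matrix algebra. Then $(D_0\otimes1+P)^2$ is of Laplace type, with mixed Dirichlet and Robin boundary conditions, and \eqref{expansion} is classical \cite[\S1.11]{Gi}. Replace $P$ by $\varepsilon P$ in \eqref{dyson}, for $p+1$ different real $\varepsilon$. This shows that each $T_{k,t}(a,P,\dots,P)$ has an expansion of the form \eqref{expansion}. By polarization, so does the symmetrization of $T_{k,t}$ in its last $k$ arguments.

Now take the matrix units $b_i=e_{i,i+1}$ for $1\le i\le k$, and $b_0=e_{k+1,1}$. In \eqref{factor}, only one ordering of $b_1,\dots,b_k$ has nonzero trace. So $T^0_{k,t}(s_0,\dots,s_k)$ has such an expansion for all $s_0,\dots,s_k$.

By the Banach--Steinhaus theorem, the coefficients are continuous multilinear forms on $\mathcal S$, and the remainders divided by $t^{1/2}$ are equicontinuous for $0<t\le1$. By \eqref{factor}, these estimates pass to the projective tensor product with any $\B$. This proves \eqref{expansion}, with the stated uniformity. It also shows that the $c_j$ are continuous polynomial functions of $(a,P)$, given by multilinear forms that factor as in \eqref{factor}.

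\emph{Step 3: the constant term for matrices.} Let $b$ be an $h$-self-adjoint endomorphism of $\E$, and let $h_s=h(e^{2sb}\,\cdot\,,\cdot\,)$. Proposition \ref{VAR} for the path $e^{sb}$ gives
\begin{equation}\label{hvar}
R\big(\id\colon\Omega_{g,h_s}\to\Omega_{g,h}\big)=\int_0^s\FP\Str\big(be^{-t\Delta_{h_r}}\big)\,dr .
\end{equation}
For a bundle of finite rank, the left side is $s\,\mu_g(\Tr b)$ by Theorem \ref{BM}(1). Differentiating at $s=0$ proves \eqref{index} for $b$, and then for all $a$ by linearity.

\emph{Step 4: the constant term in general.} By continuity and linearity, it suffices to treat $a=a_0\otimes b_0$ and $Y=\varepsilon\sum_{i=1}^my_i\otimes b_i$. Here $a_0$ and the $y_i$ are smooth real functions, $b_1,\dots,b_m$ are self-adjoint, and $\varepsilon\in\mathbb R$. Then $P(Y)$ is an everywhere convergent power series in $\varepsilon$. Its coefficients are noncommutative polynomials in $b_1,\dots,b_m$ with coefficients in $\mathcal S$. By Step 2, the difference of the two sides of \eqref{index} is
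\[
\sum_{l\ge0}\varepsilon^l\,\Tr\big(b_0\,q_l(b_1,\dots,b_m)\big),
\]
where the noncommutative polynomials $q_l$ depend neither on $\B$ nor on the $b_i$.

By Step 3, each $q_l$ vanishes on self-adjoint matrices of all sizes. It then vanishes on all matrices, since the self-adjoint ones are Zariski dense. No nonzero polynomial is an identity of all matrix algebras. So $q_l=0$.
\end{proof}

\begin{corollary}\label{ANOM}
The number $\R(\D)+\frac12\int_M\theta(h)\wedge X_g^*\Psi$ does not depend on $h$.
\end{corollary}

\begin{proof}
Let $u=\log\det(h_0^{-1}h_1)$. By \eqref{hvar} and \eqref{index}, $R(\Omega_{g,h_1}\to\Omega_{g,h_0})=\frac12\mu_g(u)$. Apply Lemma \ref{CONE}(1) to the identity map between the two Morse--Smale complexes. Additivity of $R$ gives
\[
\R(h_1)-\R(h_0)=\tfrac12\mu_g(u)-\tfrac12\sum_p(-1)^{\ind p}u(p).
\]
By \eqref{theta} and \eqref{stokes}, the integral term changes by the opposite amount.
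\end{proof}

\section{Proof of Theorem \ref{MAIN}}

We may assume that $M$ is connected. For an $X$-domain $A$, with smooth metrics $g$ and $h$ over it, define the \emph{defect}
\[
\operatorname{def}(A)=\R(\E\downarrow A,g,h,X)-\R(\E_0\downarrow A,g,X)+\frac12\int_A\theta(h)\wedge X_g^*\Psi .
\]
Here $X_g$ is formed with respect to $\partial A$. By Theorem \ref{BM}(2), $\R(\E_0\downarrow M,g,X)=\rk\E\cdot\beta(M,g)$. So we must show that $\operatorname{def}(M)=0$.

\begin{lemma}\label{INDEP}
The defect depends neither on $h$ nor on $g$. Two $X$-domains that contain the same zeros have the same defect.
\end{lemma}

\begin{proof}
Independence of $h$ is Corollary \ref{ANOM}. For $g$, a partition of unity reduces us to two metrics that differ only in a compact subset of a small coordinate ball or half-ball $V$. Choose $h$ parallel on $V$. Then $\theta(h)=0$ on $V$, so the integral is the same for both metrics, if the collars defining $X_g$ are thin enough. The term $R(j^*)$ in \eqref{defRD} does not involve $g$. Corollary \ref{EXC}, with $M_0=M_1=A$ finely triangulated, shows that the two relative torsions change by the same amount.

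For the last assertion, transport the data by the diffeomorphism that slides one domain onto the other.
\end{proof}

\begin{lemma}\label{BASE}
If $A$ contains no zero of $X$, then $\operatorname{def}(A)=0$.
\end{lemma}

\begin{proof}
We have $A=Y\times[0,1]$ with $Y=\partial_-M$, possibly empty, and $X$ is a positive multiple of the coordinate field of $[0,1]$. Take $g$ and $h$ to be products. Then $\theta(h)$ and $X_g^*\Psi$ are pulled back from $Y$, so their product is zero.

The Morse--Smale complex is zero. The de Rham complex is the tensor product of $\Omega(Y;\E)$ with the acyclic de Rham complex $C$ of $([0,1],\{0\})$. Therefore
\[
\Theta_{\Omega(A;\E)}=\chi(\Omega(Y;\E))\,\Theta_C+\chi(C)\,\Theta_{\Omega(Y;\E)}=\chi(Y)\rk\E\cdot\Theta_C ,
\]
where the last step uses Proposition \ref{DERHAM}. This is the same for $\E$ and $\E_0$.
\end{proof}

\begin{proposition}[Attaching handles]\label{HANDLE}
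Let $0\le k\le n$. There are $X$-domains $A_0$ and $A_1$, containing exactly the zeros of index less than $k$ and at most $k$ respectively, with $\operatorname{def}(A_0)=\operatorname{def}(A_1)$.
\end{proposition}

\begin{proof}
Let $V$ be a union of small coordinate balls with disjoint closures around the zeros of index $k$, in which \eqref{selfind} holds. Choose $h$ parallel on $V$, and any smooth $g$. For small $\varepsilon>0$ let $A_0=\{f\le k-\varepsilon\}$. Let $A'$ be the union of $A_0$ with the handles
\[
H_p=\{|y|^2\le\varepsilon,\ |x|^2\le|y|^2+2\varepsilon\}\subseteq V,\qquad\ind p=k .
\]
The faces of $\partial A'$ meet transversally, and $X$ points outwards along both faces at each corner. Round off the corners inside $V$ to obtain an $X$-domain $A_1\supseteq A'$.

Sliding along trajectories gives a bi-Lipschitz homeomorphism $\psi\colon A'\to A_1$. It is the identity near the zeros and outside a compact subset of $V$, and it is homotopic to the inclusion by a homotopy supported in $V$. Give $A'$ the bounded measurable metric $\psi^*g$. Since $h$ is parallel on $V$, pullback by $\psi$ is a unitary isomorphism between the de Rham complexes of $A_1$ and $A'$, both for $\E$ and for $\E_0$.

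Choose a fine smooth triangulation of $A'$ in which the handles and the stages of the filtration
\[
\partial_-M\subseteq M^0\subseteq\dots\subseteq M^{k-2}\subseteq A_0\subseteq A'
\]
are subcomplexes. This filtration gives the Morse--Smale complex of $A_1$. Construct the comparison map $j$ for it, taking for $z_p$, when $\ind p=k$, an integral chain in a lift of $H_p$. Then $j$ restricts to a comparison map $j_0$ for $A_0$. By \eqref{defRD} and Lemma \ref{CONE}(3), for either bundle,
\begin{equation}\label{step}
\R(A_1)-\R(A_0)=\FP\big(\Rs_t(A',\psi^*g)-\Rs_t(A_0,g)\big)+R(j^*_{\mathrm{rel}}).
\end{equation}
Here $j^*_{\mathrm{rel}}\colon C^*(A',A_0;\E)\to\bigoplus_{\ind p=k}\E_p$ is the homotopy equivalence given by evaluation on the chains $z_p$.

The first term on the right of \eqref{step} is the same for $\E$ and $\E_0$, by Corollary \ref{EXC}. So is the second, because $j^*_{\mathrm{rel}}$ involves only simplices in $V$, where the two bundles are flatly isometric. Finally, $A_0$ and $A_1$ coincide outside a compact subset of $V$, and $\theta(h)$ vanishes on $V$. So the integrals in the two defects are equal.
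\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
By Lemma \ref{INDEP}, all $X$-domains containing exactly the zeros of index at most $k$ have the same defect. It is zero for $k=-1$ by Lemma \ref{BASE}, and does not depend on $k$ by Proposition \ref{HANDLE}. For $k=n$ we obtain $\operatorname{def}(M)=0$, which is \eqref{main}.
\end{proof}

\end{document}
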